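# The number of observable jets from the BFKL chain as $x\to0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small $x$ limit of the complete distribution of the number $n$ of resolved gluon jets emitted from the leading-order BFKL chain. Neither the kernel nor the resolution condition $q_T>\mu$ is approximated. For fixed coupling and an infrared cut-off we prove KNO scaling. The scaling function is the Airy distribution, and $\langle n\rangle\simeq(7\pi\zeta(3)/2)^{1/2}(\bar\alpha_S\ln 1/x)^{3/2}$. A running coupling and an ultraviolet cut-off deform this law through two explicit parameters. We also find the limiting distributions when there are no cut-offs, and when both cut-offs are held fixed.

## 1. Introduction

The gluons of the BFKL chain [1] are not ordered in transverse momentum. Structure functions are too inclusive to display this property, and it is natural to look for it in the final state. Kwieciński, Lewis and Martin [2] resummed the virtual corrections together with the emissions below a resolution $\mu$. They obtained a recursion for the contribution with exactly $n$ resolved jets and solved it numerically for the first few $n$. Later numerical work used the same recursion [3] or Monte Carlo methods [4].

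Analytical progress has come from the region $Q^2\gg\mu^2$. The jet rates were found to double-logarithmic accuracy in [5]. Ewerz and Webber then included all single logarithms of $Q^2/\mu^2$ [6], and gave the generating function, the mean and the variance in moment space [7]. These results neglect power corrections. The mean and variance are singular at the BFKL intercept, and in $x$ space they were obtained only as perturbative series. The extension to higher multiplicities and smaller $x$ is raised as an open problem in [6]. The obstacle identified there is the region in which the exchanged momentum falls below $\mu$.

Poisson laws for a single ladder have been obtained with other ways of counting gluons [8]. Koba–Nielsen–Olesen (KNO) scaling [9] has been derived for dipole cascades and multi-Pomeron exchange [10]. To our knowledge the limiting distribution of the resolved jets of one chain has not been found.

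Here we obtain this distribution from the full equation of [2]. For fixed coupling and an infrared cut-off, the probability $P_n$ of $n$ jets satisfies

$$
n_*P_n-\Psi_{\rm Airy}(n/n_*)\to0,\qquad n_*=\sqrt{28\zeta(3)}\,(\bar\alpha_S\ln 1/x)^{3/2},\tag{1}
$$

uniformly in $n$ as $x\to0$. The function $\Psi_{\rm Airy}$ is the probability density of the area under a Brownian excursion. The area appears because the chain emits jets at a rate proportional to $\ln(k_T^2/\mu^2)$, while $\ln k_T^2$ diffuses and must return to a fixed scale at both ends.

Several ingredients are known. The exact random-walk form of the inclusive equation is due to Marchesini and Onofri [11] and to Prygarin, Madjuogang Sandeu and Shekh Yusuf [12]. The inclusive effects of cut-offs and of the running coupling, including the Airy spectrum, are familiar [13]. The power $3/2$ is what the diffusion picture suggests. Limit theorems for positive random-walk bridges and their areas are proved in [14]. They do not apply directly, since here the emission rate depends on position and only some of the steps are counted.

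In section 2 we express the $n$-jet rates through a random walk. In section 3 we find the small $x$ limit of their generating function, and in section 4 we invert it. Section 5 treats other choices of the cut-offs, and section 6 contains our conclusions. The estimates used along the way are proved in the Appendix.

## 2. The BFKL equation with jet resolution as a random walk

We drop the subscript $T$ and write $y=\ln1/x$ and $k'=|\mathbf k+\mathbf q|$. The unintegrated gluon distribution $f(y,k^2)$ of [2] obeys

$$
\frac{\partial f}{\partial y}=\frac{\partial f^{(0)}}{\partial y}+(K_{UV}+K_R)f .\tag{2}
$$

The resolved kernel $K_R$ and the unresolved-plus-virtual kernel $K_{UV}$ are defined by

$$
K_Rf=\bar\alpha_S(k^2)\int\frac{d^2q}{\pi q^2}\,\Theta(q-\mu)\frac{k^2}{k'^2}f(k'^2),
$$

$$
(K_{UV}+K_R)f=\bar\alpha_S(k^2)\int\frac{d^2q}{\pi q^2}\Big[\frac{k^2}{k'^2}f(k'^2)-\Theta(k-q)f(k^2)\Big].\tag{3}
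$$

We impose the cut-offs by setting $f=0$ outside $Q_0<k<Q_f$, leaving the virtual term unchanged. The $n$-jet contribution $f^n$ is the term of order $n$ in $K_R$. Hence $\sum_nu^nf^n$ obeys (2) with $K_R$ replaced by $uK_R$.

We use the variables

$$
t=\ln\frac{k^2}{Q_0^2},\qquad L=\ln\frac{Q_f^2}{Q_0^2},\qquad \bar\alpha_S(k^2)=\bar\alpha_0\,a(t),\qquad a=\frac1{1+\beta t},\qquad\tau=\bar\alpha_0y .
$$

Thus $t$ lies in $I=(0,L)$. A fixed coupling has $\beta=0$, and the one-loop coupling has $\beta=b_0\bar\alpha_0$ with $b_0=(33-2n_f)/36$. The case $L=\infty$ is defined as the increasing limit of finite $L$.

We take the input $f^{(0)}=\Theta(y)e^{t/2}h(t)$; an input spread in $y$ is covered in section 4. The observables are

$$
F_n=\int dt\,g(t)\,e^{-t/2}f^n(y,k^2),\qquad P_n=F_n\Big/\sum_jF_j .\tag{4}
$$

The functions $g$ and $h$ are fixed, are not zero almost everywhere, and satisfy $0\le g,h\le Ce^{-c|t|}$. At leading-logarithmic accuracy the $k_T$-factorization formula for $F_2$ has the form (4). In that case $g$ is the photon impact factor, which falls as $e^{-t/2}$ up to powers of $t$. Throughout, $C$ and $c$ denote positive constants independent of $\tau$.

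Put $f=e^{t/2}\phi(t)$, and let $\vartheta$ be the angle between $\mathbf k$ and $\mathbf k'$. Then

$$
\frac{d^2q}{\pi q^2}\frac k{k'}=dt'\,\frac{d\vartheta}{2\pi}\frac{kk'}{q^2}.
$$

The angular integrals over all emissions and over the resolved ones are

$$
\nu(t-t')=\frac1{2\sinh\frac12|t-t'|}=\sum_{j\ge0}e^{-(j+\frac12)|t-t'|},\qquad
\rho(t,t')=\int\frac{d\vartheta}{2\pi}\frac{kk'}{q^2}\Theta(q-\mu).\tag{5}
$$

Both are symmetric, and $0\le\rho\le\nu$. Acting on $\phi$, the full kernel becomes $\bar\alpha_S(\omega-H)$ and the resolved kernel becomes $\bar\alpha_SR$, where

$$
H\phi=\int_{-\infty}^\infty dt'\,\nu(t-t')[\phi(t)-\phi(t')],\qquad R\phi=\int dt'\rho(t,t')\phi(t').
$$

The constant $\omega=4\ln2$ is the usual BFKL eigenvalue on $f\propto k$. The Fourier symbol of $H$, and the second moment of $\nu$, are

$$
\psi(p)=\sum_{j\ge0}\frac{2p^2}{(j+\frac12)[(j+\frac12)^2+p^2]}\ge\min(p^2,1),\qquad \sigma^2=\int t^2\nu(t)\,dt=28\zeta(3).\tag{6}
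$$

We also need the rate of resolved emission. The angular average of $k/|\mathbf k+\mathbf q|$ is $1+O(q^2/k^2)$ at small $q$ and $O(k/q)$ at large $q$. Its singularity at $q=k$ is integrable. Integrating it with $dq^2/q^2$ over $q>\mu$ gives

$$
r(t)\equiv\int_{-\infty}^\infty dt'\rho(t,t')=\max\Big(\ln\frac{k^2}{\mu^2},0\Big)+O(1)=\max(t,0)+O(1).\tag{7}
$$

After removing the BFKL growth, the generating function is

$$
G(u)\equiv e^{-\omega\tau}\sum_nu^nF_n=\int dm\,(ag)\,S_u(\tau)h,\qquad dm=\frac{dt}{a(t)},\tag{8}
$$

where

$$
S_u(s)=e^{-s\Omega_u},\qquad \Omega_u=W+a[H+(1-u)R],\qquad W=\omega(1-a)=\omega\beta ta .
$$

The kernel of $S_u$ is symmetric with respect to $dm$. Norms and scalar products will refer to this measure. Define

$$
\mathcal E[\phi]=\tfrac12\iint\nu\,|\phi(t)-\phi(t')|^2dt\,dt'=\int\frac{dp}{2\pi}\psi(p)|\hat\phi(p)|^2,
$$

and let $\mathcal D[\phi]$ be the same double integral with $\rho$ in place of $\nu$. Then $0\le\mathcal D\le\mathcal E$ and

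$$
(\phi,\Omega_u\phi)=\int dm\,[W+(1-u)ar]\,|\phi|^2+(\mathcal E-\mathcal D)[\phi]+u\,\mathcal D[\phi].\tag{9}
$$

Finally, let $X$ be the symmetric Lévy process with jump density $\nu$. Let $Y$ be the same process with all rates multiplied by $a(Y)$, where we set $a=1$ outside $I$. Mark each jump as a jet with probability $\rho/\nu$. Let $N_s$ be the number of jets up to time $s$, and let $T$ be the exit time from $I$. The operator $\Omega_u$ attaches a factor $u$ to each marked jump, so the Feynman–Kac formula gives

$$
S_u(s)\phi(t)=\mathbb E_t\Big[u^{N_s}e^{-\int_0^sW(Y)\,ds'}\phi(Y_s);\ T>s\Big].\tag{10}
$$

This representation is exact. It shows that $|S_u\phi|\le S_1|\phi|$ for $|u|=1$, and that $S_1$ is a contraction in $L^1$ and in $L^\infty$.

## 3. Analytical solution at small $x$

Set $n_*=\sigma\tau^{3/2}$. Keeping $\mu/Q_0$, $g$ and $h$ fixed, we study the limit

$$
\tau\to\infty,\qquad\omega\beta n_*\to\kappa\in[0,\infty),\qquad \frac L{\sigma\sqrt\tau}\to\ell\in(0,\infty].\tag{11}
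$$

For fixed coupling and $Q_f=\infty$ this is simply $x\to0$, with $\kappa=0$ and $\ell=\infty$. For a running coupling it is a weak-coupling limit at fixed $\bar\alpha_0^5y^3$.

We may assume that $L\le\tau$. To see this, note that $\mathbb E\,e^{\lambda(X_s-X_0)}\le e^{C\lambda^2s}$ for $|\lambda|\le1/4$. For small fixed $\lambda$, Doob's inequality then bounds the probability of reaching the level $\tau$ before time $\tau$ by $e^{\lambda t-\lambda\tau/2}$. Such paths contribute $O(e^{-c\tau})$ to (8). By (7) the moments of $N_\tau$ grow only polynomially in $\tau$ and $t$, so the Schwarz inequality gives the same bound for every moment. This is negligible, since $G(1)$ will be of order $\tau^{-3/2}$.

With $L\le\tau$ the operator $R$ is bounded for each $\tau$, and $a\to1$ uniformly on $I$. We take $\tau$ large enough that $\frac12\le a\le1$.

Our method is to cut the chain into two parts. In A.2 we show that, for $|u|=1$ and $s\ge2$,

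$$
\|S_u(s)h\|_1\le Cs^{-1/2},\qquad\|S_u(s)h\|_2\le Cs^{-3/4}.\tag{12}
$$

Now fix a real $\theta$ and put $u=e^{i\theta/n_*}$ and $z=\kappa-i\theta$. Let $\hat B$ be the three-dimensional Bessel process started at $0$, and define

$$
w_s(\xi)\,d\xi=\mathbb E\Big[\hat B_s^{-1}e^{-z\int_0^s\hat B};\ \max_{[0,s]}\hat B<\ell,\ \hat B_s\in d\xi\Big].\tag{13}
$$

In A.3 we show that, if $s_\tau\to s\in(0,1)$, then for every real $p$

$$
\sigma\sqrt\tau\int dm\;e^{ipt/\sigma\sqrt\tau}\,S_u(s_\tau\tau)h\ \longrightarrow\ V_h\int d\xi\,e^{ip\xi}w_s(\xi).\tag{14}
$$

Here $V_h=\int_0^\infty Vh\,dt>0$, where $V(t)$ is a function between $t$ and $t+2$ defined in A.1. Both (12) and (14) hold also for $ag$ in place of $h$, with the constant $V_g$.

To join the two parts we must control the high Fourier modes. When $|u|=1$ and ${\rm Re}\,u\ge\frac12$, equation (9) gives

$$
{\rm Re}\,(\phi,\Omega_u\phi)\ge\tfrac12\mathcal E[\phi].\tag{15}
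$$

Hence $\frac d{ds}\|S_u(s)h\|_2^2\le-\mathcal E[S_u(s)h]$. Integrate this from $\tau/4$ to $\tau/2$ and use (12). It follows that there is an $s_\tau\in[\frac14,\frac12]$ for which $\phi_h=S_u(s_\tau\tau)h$ satisfies $\mathcal E[\phi_h]\le C\tau^{-5/2}$. We pass to a subsequence with $s_\tau\to s$. The limit found below does not depend on $s$, so it holds for the whole sequence.

With $\phi_g=S_u((1-s_\tau)\tau)(ag)$ we have $G(u)=\int\phi_g\phi_h\,dm$. By (12), replacing $dm$ by $dt$ changes this by $o(\tau^{-3/2})$. We now apply Parseval's formula, writing the Fourier variable as $p/\sigma\sqrt\tau$.

By (6), (12) and the Schwarz inequality, the modes $|p|>p_0$ contribute at most

$$
C\tau^{-3/4}\big(\tau\,\mathcal E[\phi_h]/p_0^2\big)^{1/2}\le C\tau^{-3/2}/p_0 .
$$

For $|p|\le p_0$ we use (14) and dominated convergence, which is allowed by the first bound in (12). Letting $\tau\to\infty$ and then $p_0\to\infty$, we obtain

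$$
(\sigma\sqrt\tau)^3G(u)\to V_gV_h\int w_s\,w_{1-s}\,d\xi .
$$

This integral describes the standard Brownian excursion $B^{\rm ex}$ on $[0,1]$. Without the weight and the restriction in (13), $w_s$ equals $w_s^0=\sqrt{2/\pi}\,\xi s^{-3/2}e^{-\xi^2/2s}$. The density of $B^{\rm ex}_s$ is $\sqrt{\pi/2}\,w^0_sw^0_{1-s}$. Given this value, the two parts of the excursion, each read from its own end, are independent Bessel bridges [15]. Therefore

$$
\tau^{3/2}G(e^{i\theta/n_*})\ \longrightarrow\ \sqrt{\frac2\pi}\,\frac{V_gV_h}{\sigma^3}\,Z_\ell(\kappa-i\theta),\tag{16}
$$

where

$$
Z_\ell(z)=\mathbb E\big[e^{-zA};\ \max B^{\rm ex}<\ell\big],\qquad A=\int_0^1B^{\rm ex}_s\,ds .\tag{17}
$$

Since $Z_\ell(\kappa)>0$, the case $\theta=0$ confirms that $G(1)$ is of order $\tau^{-3/2}$.

## 4. Jet decomposition of the structure function

Equation (16) gives the limiting law of $n/n_*$. To obtain the individual rates we need $G$ on the whole unit circle. In A.4 we prove that

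$$
\|S_{e^{i\theta}}(s)\|_{2\to2}\le C\exp(-c|\theta|^{2/3}s),\qquad|\theta|\le\pi .\tag{18}
$$

Apply (18) to the middle half of the chain, and (12) to the two outer quarters. Since $n_*^{2/3}\propto\tau$, this gives

$$
|G(e^{i\theta/n_*})|/G(1)\le Ce^{-c|\theta|^{2/3}},\qquad|\theta|\le\pi n_* .
$$

The right-hand side is integrable. We may therefore pass to the limit in

$$
n_*P_n=\int_{-\pi n_*}^{\pi n_*}\frac{d\theta}{2\pi}\,e^{-i\theta n/n_*}\,\frac{G(e^{i\theta/n_*})}{G(1)},
$$

and the convergence is uniform in $n$. In A.5 we also prove the tail bound

$$
\sum_{n>\lambda n_*}P_n\le Ce^{-c\lambda},\tag{19}
$$

which implies convergence of all moments. We have thus established our main result.

**Theorem 1.** *In the limit (11),*

$$
\sup_n\big|n_*P_n-\Psi_{\kappa,\ell}(n/n_*)\big|\to0,\qquad \frac{\langle n^j\rangle}{n_*^j}\to\int_0^\infty \xi^j\,\Psi_{\kappa,\ell}(\xi)\,d\xi\quad(j=1,2,\dots),\tag{20}
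$$

*where $\Psi_{\kappa,\ell}$ is the continuous probability density*

$$
\Psi_{\kappa,\ell}(\xi)=\int\frac{d\theta}{2\pi}\,e^{-i\theta\xi}\,\frac{Z_\ell(\kappa-i\theta)}{Z_\ell(\kappa)}.\tag{21}
$$

The input of [2] is switched on by a factor $(1-e^{-y})^5$ rather than $\Theta(y)$. This averages $F_n$ over shifts $\tau\to\tau-\bar\alpha_0y'$, with a fixed probability distribution of $y'$. We take $\bar\alpha_0$ to be bounded. Shifts larger than $\sqrt\tau$ are suppressed by $e^{-\omega\sqrt\tau}$ times a power of $\tau$. For smaller shifts (20) holds uniformly, because it holds along every sequence satisfying (11). So Theorem 1 applies to this input as well.

For $\ell=\infty$ the functions are explicit, by results of Darling, Louchard and Takács collected in [16]. Let $-\gamma_j$ be the zeros of the Airy function, with $\gamma_1\approx2.338$, and let $U$ be the confluent hypergeometric function. Then

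$$
Z_\infty(z)=\sqrt{2\pi}\,z\sum_{j\ge1}e^{-2^{-1/3}\gamma_jz^{2/3}},
$$

$$
\Psi_{\rm Airy}(\xi)\equiv\Psi_{0,\infty}(\xi)=\frac{2\sqrt6}{\xi^2}\sum_{j\ge1}v_j^{2/3}e^{-v_j}\,U\big(-\tfrac56,\tfrac43,v_j\big),\qquad v_j=\frac{2\gamma_j^3}{27\xi^2}.\tag{22}
$$

The first four moments of $A$ are $\sqrt{\pi/8}$, $5/12$, $15\sqrt{2\pi}/128$ and $221/1008$. We note the following consequences.

(i) For fixed coupling and $Q_f=\infty$ we obtain (1), and

$$
\langle n\rangle\simeq\sqrt{\frac{7\pi\zeta(3)}2}\,(\bar\alpha_Sy)^{3/2}\approx3.64\,(\bar\alpha_Sy)^{3/2}.\tag{23}
$$

(ii) In the same case KNO scaling holds, with

$$
\frac{\langle n^2\rangle}{\langle n\rangle^2}\to\frac{10}{3\pi},\qquad\frac{\langle n^3\rangle}{\langle n\rangle^3}\to\frac{15}{4\pi},\qquad\frac{\langle n^4\rangle}{\langle n\rangle^4}\to\frac{884}{63\pi^2}.\tag{24}
$$

The width tends to about $0.247\langle n\rangle$. The distribution is therefore not Poissonian. It also differs from the narrow distribution found at large $Q^2/\mu^2$ in [7].

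(iii) The limit does not depend on the resolution, on the value of $Q_0$, on the input or on the impact factor. In particular it is the same for $F_2$, $F_T$ and $F_L$ at any fixed $Q^2$.

(iv) The running of the coupling tilts the distribution exponentially:

$$
\Psi_{\kappa,\infty}(\xi)=\frac{e^{-\kappa\xi}\,\Psi_{\rm Airy}(\xi)}{Z_\infty(\kappa)},\qquad\kappa=\omega\sigma b_0\,(\bar\alpha_0^5y^3)^{1/2}.\tag{25}
$$

KNO scaling is thus broken through the single variable $\kappa$.

(v) At large $\kappa$ the first term of $Z_\infty$ dominates. The mean of the law (25) then corresponds to $\frac23\gamma_1(\sigma^2/2\omega\beta)^{1/3}\tau$ jets, and its relative width falls as $\kappa^{-1/3}$. So (25) describes the crossover from $y^{3/2}$ growth to linear growth.

## 5. Dependence on the cut-offs

Although $Q_0$ does not appear in (23), the presence of an infrared cut-off matters. Consider the equation with fixed coupling and no cut-offs, so that $t=\ln(k^2/\mu^2)$ ranges over the whole line.

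We restrict to $|t|<\tau$ as in section 3. Now $\|S_u(s)h\|_1\le C$, and (A3) gives $\|S_u(s)h\|_2\le Cs^{-1/4}$. The time $s_\tau$ can therefore be chosen so that $\mathcal E[\phi_h]\le C\tau^{-3/2}$. No conditioning is needed, and (14) is replaced by the direct consequence of (A4),

$$
\int dt\,e^{ipt/\sigma\sqrt\tau}S_u(s_\tau\tau)h\to\Big(\int h\Big)\,\mathbb E_0\,e^{ipB_s+i\theta\int_0^s\max(B,0)},
$$

where $B$ is standard Brownian motion. In Parseval's formula the modes $|p|>p_0$ contribute at most $C\tau^{-1/2}/p_0$. The two Brownian paths join into a Brownian bridge $B^{\rm br}$, and we find

$$
\sigma\sqrt{2\pi\tau}\;G(e^{i\theta/n_*})\to\Big(\int g\Big)\Big(\int h\Big)\,\mathbb E\,e^{i\theta A^+},\qquad A^+=\int_0^1\max(B_s^{\rm br},0)\,ds .
$$

The tail bound (19) still holds, as shown at the end of A.5. This proves the following.

**Theorem 2.** *For fixed coupling and no cut-offs, $n/n_*$ converges to $A^+$ in distribution and with all its moments.*

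The first two moments of $A^+$ are $\frac14\sqrt{\pi/8}$ and $1/20$ [16]. Removing the infrared cut-off therefore divides the mean (23) by exactly four. It raises $\langle n^2\rangle/\langle n\rangle^2$ to $32/5\pi$.

At the other extreme, fix $\beta\ge0$ and $L<\infty$, as in the numerical work of [2]. We assume $\mu<2Q_f$, so that jets can be emitted. Since $\psi(p)\to\infty$ and $I$ is bounded, $\Omega_u$ has compact resolvent.

For $u\ge0$ the off-diagonal kernel $\nu-\rho+u\rho$ is non-negative. It is strictly positive at small $|t-t'|$, because $\rho$ is bounded on $I\times I$. By the Perron–Frobenius theorem the largest eigenvalue $\Lambda(u)$ of $\omega-\Omega_u$ is simple and has a positive eigenfunction. First-order perturbation theory gives $\Lambda'(u)>0$. The variational principle shows that $\Lambda$ is convex.

The dependence on $u$ is a bounded perturbation, so analytic perturbation theory applies [17]. Uniformly in small complex neighbourhoods of $u=0$ and $u=1$ it gives

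$$
\sum_nu^nF_n=\mathcal C(u)\,e^{\tau\Lambda(u)}\,[1+O(e^{-c\tau})],\tag{26}
$$

with $\mathcal C$ analytic and $\mathcal C(0),\mathcal C(1)>0$. Cauchy's formula at $u=0$, and the expansion of the logarithm of (26) at $u=1$, give the next result.

**Theorem 3.** *For fixed cut-offs and $\tau\to\infty$, the multiplicity is asymptotically Gaussian. Its mean is $\Lambda'(1)\tau+O(1)$ and its variance is $[\Lambda'(1)+\Lambda''(1)]\tau+O(1)$. For each fixed $n$,*

$$
F_n=\mathcal C(0)\,\frac{[\Lambda'(0)\tau]^n}{n!}\,e^{\Lambda(0)\tau}\,[1+O(1/\tau)].\tag{27}
$$

In [2] the $n$-jet contributions were seen to rise and then fall as $x$ decreases. For realistic $\mu$ the maximum is described there both as disappearing and as moving to very small $x$. By (27) the answer depends on the sign of $\Lambda(0)$. This is the sign of the supremum, over normalized $\phi$, of

$$
\omega\int|\phi|^2dt-\mathcal E[\phi]-\iint\rho\,\bar\phi(t)\phi(t')\,dt\,dt',\tag{28}
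$$

and so it does not depend on the running of the coupling.

The two subtracted terms in (28) sum to at least $\int r|\phi|^2dt$. By (7), $\Lambda(0)<0$ for small $\mu$, and every $F_n$ eventually falls.

Now let $\mu\ge6Q_0$ and $Q_f\ge6Q_0$. Take $\phi=1$ for $Q_0<k<6Q_0$ and $\phi=0$ elsewhere. The first term of (28) is $\omega\ln36>9.93$. From the series in (5),

$$
\mathcal E[\phi]=\pi^2-8\sum_{j\ge0}\frac{6^{-2j-1}}{(2j+1)^2}<\pi^2-\frac43<8.54 .
$$

In units $Q_0=1$ the last term is $4\iint dk\,dk'\,\langle\Theta(q-\mu)/q^2\rangle_\vartheta$. A resolved emission requires $k+k'>6$, which is a region of area $17$. It also requires $|\vartheta|>\pi/3$. The term is therefore at most $4\cdot17\cdot\frac23/36<1.26$.

Since $8.54+1.26<9.93$, we have $\Lambda(0)>0$. For the values $Q_0=1$ GeV, $Q_f=100$ GeV and $\mu=6$ GeV used in [2], every $n$-jet contribution grows without bound as $x\to0$.

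## 6. Summary and Conclusions

We have solved the BFKL equation with jet resolution in the small $x$ limit, for all multiplicities at once. The main result is (20). With an infrared cut-off, the number of jets divided by $n_*$ is distributed as the area of a Brownian excursion. The running of the coupling weights this area exponentially, and the ultraviolet cut-off bounds the height of the excursion. For fixed coupling and no ultraviolet cut-off we obtain the parameter-free predictions (23) and (24). Without any cut-offs the excursion is replaced by the positive part of a bridge. With both cut-offs fixed the distribution becomes Gaussian.

These are asymptotic statements about the leading-logarithmic equation. We have not bounded the rate of convergence in Theorems 1 and 2, and we have made no numerical comparison. Since $\bar\alpha_Sy$ is not large at HERA, the limits should not be applied directly to HERA data. Next-to-leading logarithms, energy conservation and saturation are not included. The results do provide exact limits against which leading-order BFKL event generators can be tested.

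## Appendix: Estimates used to solve the BFKL equation

### A.1 Exit from an interval

Start $X$ at $t>0$. For $M\ge1$ let $T_M$ be the exit time from $(0,M)$, and let $P^\uparrow_M(t)$ be the probability of leaving upwards. If $t\ge M$ we set $T_M=0$ and $P_M^\uparrow=1$.

By (5), $\nu(b+b')\le e^{-b'/2}\nu(b)$ for $b,b'>0$. So, given the position before the exit jump, the overshoot is stochastically smaller than an exponential variable of mean $2$. For $t<M$, optional stopping for the martingales $X_s$ and $X_s^2-\sigma^2s$ gives

$$
t=(M+O(1))P^\uparrow_M-\mathbb E_t\big[|X_{T_M}|;\ \text{exit downwards}\big],
$$

$$
\sigma^2\,\mathbb E_tT_M\le(M^2+4M+8)P_M^\uparrow+8,
$$

where the $O(1)$ term lies in $[0,2]$. Let $V(t)$ be $t$ plus the mean overshoot at the first passage below $0$. Then $t\le V(t)\le t+2$, and

$$
MP_M^\uparrow\le t+2,\qquad \lim_{M\to\infty}MP_M^\uparrow=V(t),\qquad\mathbb E_tT_M\le C(1+t)M .\tag{A1}
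$$

The same statements hold for $Y$, which has the same exit positions and exit times at most twice as long. Taking $M=\sqrt s$ with $s\ge1$, we obtain

$$
\mathbb P_t(T>s)\le P^\uparrow_M+\mathbb E_tT_M/s\le C(1+t)s^{-1/2}.\tag{A2}
$$

### A.2 Norm bounds

We use the Fourier-splitting form of Nash's argument. By (6), for $0<p_0\le1$,

$$
\int|\phi|^2dt\le\frac{p_0}\pi\|\phi\|_1^2+\frac{\mathcal E[\phi]}{p_0^2}.
$$

Put $J(s)=\|S_1(s)\phi\|_2^2$. We have $J'\le-2\mathcal E[S_1(s)\phi]$, $dm\le2\,dt$ and $\|S_1(s)\phi\|_1\le\|\phi\|_1$. Hence $J'\le-p_0^2J+p_0^3\|\phi\|_1^2$. Choosing $p_0^2=2/(s+2)$ and integrating $[(s+2)^2J]'$ gives

$$
\|S_1(s)\phi\|_2^2\le Cs^{-2}\|\phi\|_2^2+Cs^{-1/2}\|\phi\|_1^2 .\tag{A3}
$$

By symmetry, $\|S_1(s)h\|_1\le\int dm\,h(t)\,\mathbb P_t(T>s)$. So (A2) proves the first bound in (12). Applying (A3) for a time $s/2$ to $\phi=S_1(s/2)h$ proves the second.

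### A.3 One part of the chain

First consider the unconditioned process, with $Y_0/\sigma\sqrt\tau$ tending to a finite limit. Since $X$ has variance $\sigma^2$ per unit time and $a\to1$, the functional central limit theorem applies to $Y$. The process $N_s-\int_0^sar(Y)$ is a martingale. By (7) its variance at time $\tau$ is $O(\tau^{3/2})$, which is $o(n_*^2)$. Using (7) again, we obtain the joint convergence of processes on $0\le s\le1$,

$$
\Big(\frac{Y_{s\tau}}{\sigma\sqrt\tau},\ \frac{N_{s\tau}}{n_*}\Big)\Rightarrow\Big(B_s,\ \int_0^s\max(B,0)\Big).\tag{A4}
$$

On paths that remain in $I$ we have in addition $\int_0^{s\tau}W(Y)\Rightarrow\kappa\int_0^sB$.

By symmetry and (10), the left-hand side of (14) is $\sigma\sqrt\tau\int dm\,h(t)\,\mathbb E_t\Phi$, where

$$
\Phi=u^N\,e^{-\int W}\,e^{ipY/\sigma\sqrt\tau}\,\mathbf 1(T>s_\tau\tau)
$$

is evaluated at time $s_\tau\tau$. By (A2), $\sqrt\tau\,|\mathbb E_t\Phi|\le C(1+t)$. It is therefore enough to find the limit at fixed $t$.

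Following an idea used in [18], we stop the path when it first reaches the diffusive scale. Fix a small $\delta<\ell$ and put $M=\delta\sigma\sqrt\tau$. We make two changes in $\mathbb E_t\Phi$.

First, we discard the event $T_M>\sqrt\delta\,\tau$. By (A1) its probability is at most $C(1+t)\sqrt{\delta/\tau}$.

Second, we omit the jets and the weight $W$ accumulated up to $T_M$. Since $r\le CM$ and $W\le\omega\beta M$ until then, the error is at most

$$
C(n_*^{-1}+\beta)\,M\,\mathbb E_tT_M\le C(1+t)\,\delta^2\tau^{-1/2}.
$$

The paths that still contribute leave $(0,M)$ upwards before time $\sqrt\delta\,\tau$. By (A1) this event has probability

$$
\frac{V(t)+O(\delta^{3/2})+o(1)}{\delta\sigma\sqrt\tau}.\tag{A5}
$$

On this event $Y_{T_M}/\sigma\sqrt\tau\to\delta$ in conditional probability, by the overshoot bound.

We restart the process at $T_M$. The remaining scaled duration $s'$ differs from $s$ by at most $\sqrt\delta+o(1)$. The remaining functional is bounded and is almost surely continuous at Brownian paths. By (A4) its expectation is, up to $o(1)$ uniformly in $s'$,

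$$
\mathbb E_\delta\Big[e^{ipB_{s'}-z\int_0^{s'} B};\ 0<B<\ell\text{ on }[0,s']\Big]
=\delta\;\mathbb E_\delta\Big[\hat B_{s'}^{-1}e^{ip\hat B_{s'}-z\int_0^{s'}\hat B};\ \max_{[0,s']}\hat B<\ell\Big].
$$

The equality is the standard relation between killed Brownian motion and the Bessel process [15]. As $\delta\to0$ the last expectation tends to $\int e^{ip\xi}w_s\,d\xi$, since $\hat B_{s'}^{-1}$ is bounded in $L^2$. Multiplying by (A5), and letting $\tau\to\infty$ and then $\delta\to0$, proves (14).

### A.4 Decay on the unit circle

Let $u=e^{i\theta}$. By complex conjugation we may take $0<\theta\le\pi$. From (9),

$$
{\rm Re}\,(\phi,\Omega_u\phi)\ge(1-\cos\theta)\int r|\phi|^2dt+\cos\theta\,\mathcal D[\phi]
\ge\frac{1-\cos\theta}4\iint\rho\,|\phi(t)+\phi(t')|^2dt\,dt'.\tag{A6}
$$

The second step uses the identity

$$
|\phi_1|^2+|\phi_2|^2-2\cos\theta\,{\rm Re}\,\bar\phi_1\phi_2=\tfrac{1+\cos\theta}2|\phi_1-\phi_2|^2+\tfrac{1-\cos\theta}2|\phi_1+\phi_2|^2 .
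$$

Thus $\Omega_u$ has non-negative real part. As a bounded perturbation of a non-negative self-adjoint operator, it is $m$-accretive.

**Angles $\theta\ge\theta_0$.** Here $\theta_0>0$ is any constant. Choose $d\ge0$ with $Q_0e^{d/2}\ge\mu$, and take $t\ge0$ and $t',t''\in[t+d,t+d+1]$. For each of the three pairs formed from $t,t',t''$, every emission with $\cos\vartheta<0$ is resolved. Hence $\rho\ge c$ on each pair. We also have

$$
4|\phi(t)|^2\le3\big(|\phi(t)+\phi(t')|^2+|\phi(t)+\phi(t'')|^2+|\phi(t')+\phi(t'')|^2\big).
$$

Integrating over $t,t',t''$ shows that the double integral in (A6) is at least $c\|\phi\|_2^2$. So $\|S_u(s)\|\le e^{-cs}$, which gives (18) for these angles.

**Angles $\theta<\theta_0$.** We use a theorem of Wei [19], together with a multiplier argument of the kind he applies to shear flows. The theorem states that an $m$-accretive operator $\Omega$ on a Hilbert space satisfies

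$$
\|e^{-s\Omega}\|\le e^{\pi/2-s\eta_0},\qquad\eta_0=\inf\big\{\|(\Omega-i\lambda)\phi\|:\ \lambda\in\mathbb R,\ \|\phi\|=1\big\}.
$$

Put $w=\theta^{-1/3}$ and $\varepsilon=10^{-5}$. Suppose that $\|\phi\|_2=1$ and

$$
\eta\equiv\|(\Omega_u-i\lambda)\phi\|_2\le\varepsilon w^{-2}.
$$

We shall reach a contradiction when $\theta_0$ is small. Taking $\theta_0\le1$, we have $\mathcal E[\phi]\le2\eta$ by (15).

The function $v(t)=ta(t)$ has derivative $a^2\in[\frac14,1]$ on $I$. By (7), $|ar-v|\le C_1$ for a constant $C_1$. Set $v_0=-\lambda/\sin\theta$. Let $\chi$ be $(v-v_0)/w$ truncated to $[-1,1]$, and extend it by constants outside $I$. Its Lipschitz constant is at most $1/w$, so

$$
\mathcal E[\chi\phi]^{1/2}\le\mathcal E[\phi]^{1/2}+\frac{\sigma}{\sqrt2\,w}.
$$

Now take the imaginary part of $(\chi\phi,(\Omega_u-i\lambda)\phi)$, using the polarized form of (9). Since $|\nu-\rho+u\rho|\le\nu$, the Schwarz inequality gives

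$$
\sin\theta\Big[\int dm\,\chi\,(v-v_0)|\phi|^2-C_1\Big]\le\eta+\mathcal E[\chi\phi]^{1/2}\mathcal E[\phi]^{1/2}\le3\eta+\frac{\sigma\sqrt\eta}w .\tag{A7}
$$

The set $I_0=\{t\in I:|v-v_0|<w\}$ has length at most $8w$. Split $\phi$ into Fourier modes below and above $p_0=1/(50w)$. The low part has squared supremum at most $p_0/\pi$. By (6) the high part has squared $L^2(dt)$ norm at most $2\eta/p_0^2$. Therefore

$$
\int_{I_0}|\phi|^2dm\le4\Big(\frac{8wp_0}\pi+\frac{2\eta}{p_0^2}\Big)<\frac12 .
$$

The function $\chi(v-v_0)$ is non-negative, and it is at least $w$ outside $I_0$. So (A7) implies

$$
\sin\theta\,\big(\tfrac12\theta^{-1/3}-C_1\big)\le(3\varepsilon+\sigma\sqrt\varepsilon)\,\theta^{2/3}<0.02\,\theta^{2/3}.
$$

This is false for all $\theta$ below a constant $\theta_0$ that depends only on $C_1$. Hence $\eta_0\ge\varepsilon\theta^{2/3}$, and Wei's theorem completes the proof of (18).

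### A.5 The tail of the multiplicity

If $n>2\lambda\tau^{3/2}$, then one half of the chain contains more than $\lambda\tau^{3/2}$ jets. By symmetry it suffices to treat the half next to $h$. Let $\phi_\lambda$ be the part of $S_1(\tau/2)h$ with that many jets. Fix a small constant $\epsilon$; we may assume $\epsilon\lambda\ge1$. We follow the path from its starting point $t$, weighted by $h(t)$.

While $Y<\epsilon\lambda\sqrt\tau$, equation (7) shows that the number of jets is dominated by a Poisson variable of mean $C\epsilon\lambda\tau^{3/2}$. For small $\epsilon$ this exceeds $\lambda\tau^{3/2}$ with probability at most $e^{-\lambda\tau^{3/2}}$.

To reach the level $\epsilon\lambda\sqrt\tau$, a surviving path must first leave $(0,\sqrt\tau)$ upwards. By (A1) this has probability at most $(t+2)/\sqrt\tau$. Doob's inequality for $e^{X/\sqrt\tau}$, with the overshoot bound, limits the conditional probability of the remaining climb to $Ce^{t/\sqrt\tau-\epsilon\lambda}$.

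Integrating against $h$, and using $0\le\phi_\lambda\le\sup h$, we obtain

$$
\|\phi_\lambda\|_1\le C\tau^{-1/2}e^{-c\lambda},\qquad\|\phi_\lambda\|_2^2\le C\|\phi_\lambda\|_1 .
$$

By (A3) and (12), the contribution of these paths to $G(1)$ is at most

$$
\|S_1(\tau/4)\phi_\lambda\|_2\,\|S_1(\tau/4)(ag)\|_2\le C\tau^{-3/2}e^{-c\lambda/2}.
$$

Dividing by $G(1)$ proves (19).

Without cut-offs we omit the step that uses (A1), and obtain $\|\phi_\lambda\|_1\le Ce^{-c\lambda}$. The contribution to $G(1)$ is then at most $C\tau^{-1/2}e^{-c\lambda/2}$. Since $G(1)$ is now of order $\tau^{-1/2}$, (19) follows again.
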